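\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\diff}{\mathrm d}
\newcommand{\con}{\mathrm{con}}

\begin{document}

\title[Isochronous magnetic systems]{Isochronous magnetic systems on surfaces:\\ rigidity at a single energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that all unit-speed trajectories of a magnetic system on a closed, oriented surface are closed and have the same length. If the genus is positive, we prove that the Gaussian curvature and the magnetic function are constant. On the two-sphere we obtain the same conclusion for non-zero magnetic functions which do not change sign. Thus, in these cases, Zoll's surfaces have no magnetic counterpart with a common period. No symmetry, curvature bound or perturbative assumption is made. As applications, we show that the speeds at which an inhomogeneous system in this class is Zoll are isolated, and that periodic homogeneous magnetic flows are rigid under conjugacy.
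\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $M$ is a closed, connected, oriented surface and all data are smooth. A Riemannian metric $g$ and a function $b:M\to\R$ form a \textit{magnetic system} $(g,b)$. Its trajectories, the \textit{$(g,b)$-geodesics}, are the unit-speed curves $\gamma$ whose geodesic curvature satisfies
\begin{equation}\label{e:geo}
\kappa_\gamma=b\circ\gamma .
\end{equation}
They describe a charged particle moving on $M$ in the magnetic field $b$, and they define a flow $\Phi_{(g,b)}$ on the unit tangent bundle $SM$. Motion at speed $r>0$ in the same field corresponds to the system $(g,r^{-1}b)$.

We call $(g,b)$ \textit{homogeneous} if $b$ and the Gaussian curvature $K$ are constant. If in addition $b^2+K>0$, then every trajectory lifts to a circle in the universal cover and closes up after the time
\[
\frac{2\pi}{\sqrt{b^2+K}} .
\]
We ask whether such a common period can occur for other systems. For $b=0$ the answer is classical. It occurs for the spheres of revolution found by Zoll \cite{Zol03} and for the deformations of the round sphere constructed by Guillemin \cite{Gui76}; see \cite{Bes78}. In the presence of a magnetic field, the property of these metrics can be generalized in two ways.

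\begin{dfn}
A magnetic system is \textit{Zoll} if the orbits of $\Phi_{(g,b)}$ are those of a free circle action on $SM$. It is \textit{isochronous} if all orbits of $\Phi_{(g,b)}$ are periodic with the same minimal period.
\end{dfn}

Isochronous systems are Zoll, and the two notions agree when $b=0$. The Zoll property is by now known to be flexible. Inhomogeneous examples on the two-torus were found by Asselle and Benedetti \cite{AB21} and by Asselle, Benedetti and Berti \cite{ABB24}. Recently, Bohr and Paternain constructed infinite-dimensional families in every genus \cite{BP26}.

Accordingly, the known rigidity theorems require the Zoll property at infinitely many speeds, converging to a distinguished value. Asselle and Lange \cite{AL20} treat speeds accumulating at both zero and infinity on the torus, and at the Ma\~n\'e critical speed in higher genus. Asselle and Benedetti \cite{AB22} use a normal form for strong fields to show that a system with $b\not\equiv0$ which is Zoll along a sequence of speeds tending to zero is homogeneous. Their approach was extended to higher dimensions in \cite{BBS26}.

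We show that for isochronous systems one speed is enough, and that this speed is arbitrary.

\subsection{Rigidity of isochronous systems}
\mbox{}\medskip

In positive genus we obtain a complete classification.

\begin{thm}\label{t:genus}
Every isochronous magnetic system on a surface of positive genus is homogeneous.
\end{thm}

On the sphere one has to allow for Zoll metrics. Among fields of one sign they are the only exception.

\begin{thm}\label{t:sphere}
Let $(g,b)$ be an isochronous magnetic system on $S^2$ such that $b\geq0$ everywhere or $b\leq 0$ everywhere. Then either $b\equiv0$ and $g$ is a Zoll metric, or $b$ is a non-zero constant and $g$ has constant curvature.
\end{thm}

These results may be compared with Green's theorem that a metric on the projective plane all of whose geodesics are closed with the same length has constant curvature \cite{Gre63,Bes78}. Theorem \ref{t:sphere} applies in particular to constant $b$. Hence, if for one value $c\neq0$ all curves of geodesic curvature $c$ on a Riemannian two-sphere close up with the same length, then the sphere is round, no matter how small $c$ is.

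\begin{rem}
We do not know if Theorem \ref{t:sphere} holds when $b$ changes sign. This is the only case which we leave open. To shorten the statements below, we call $(g,b)$ \textit{admissible} if $M$ has positive genus or $b$ does not change sign.
\end{rem}

Theorem \ref{t:genus} is the equality case of a sharp inequality. Let $\mu$ be the area form of $g$ and set
\begin{equation}\label{e:means}
|M|:=\int_M\mu,\qquad b_0:=\frac1{|M|}\int_Mb\mu,\qquad K_0:=\frac{2\pi\chi(M)}{|M|}.
\end{equation}

\begin{cor}\label{c:length}
Let $(g,b)$ be a Zoll system on a surface of positive genus, and let $\ell_{\min}$ and $\ell_{\max}$ be the least and the greatest length of its prime trajectories. Then $b_0^2+K_0>0$ and
\[
\ell_{\min}\leq\frac{2\pi}{\sqrt{b_0^2+K_0}}\leq\ell_{\max}.
\]
Both inequalities are strict unless $(g,b)$ is homogeneous.
\end{cor}

The positivity of $b_0^2+K_0$ is due to Benedetti and Kang \cite{BK22}. They also proved a local systolic inequality for the magnetic action, in which equality holds for \emph{all} Zoll systems. The length, in contrast, singles out the homogeneous ones.

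Let us describe the proofs. In positive genus we measure each trajectory with the metric $g_0$ of constant curvature $K_0$ which is conformal to $g$. For every Zoll system, the mean $g$-length of the trajectories and the mean $g_0$-area that they enclose can be computed by Stokes' theorem. They turn out to be the perimeter and the area of a round disc. If the period is constant, conformal invariance of the energy then forces equality in the isoperimetric inequality for each trajectory. Averaging against the uniformizing metric goes back to Loewner and Pu \cite{Pu52}. It was brought into dynamics by Katok \cite{Kat82} and applied to magnetic flows in \cite{BP02,Pat06}.

This argument needs $K_0\leq0$, and Zoll metrics show that it cannot work on the sphere. There we use the twistor method of LeBrun and Mason \cite{LM02}, in the magnetic version introduced in \cite{BP26}. We show that every Zoll system on $S^2$ has three complex first integrals, linearly independent modulo constants, whose Fourier series in the angle of the velocity start at the frequency $-1$. They replace the components of the angular momentum. Isochrony gives one quadratic identity for their Fourier coefficients, and reversing the velocity gives another. The sum of the two is a sum of squares with weight $b$. It follows that the three integrals are of degree one in the velocity, and so come from Killing fields.

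\subsection{Application I: the set of Zoll speeds}
\mbox{}\medskip

Following \cite{AB22}, a class of magnetic systems is \textit{Zoll-rigid} at a set $R\subset(0,\infty)$ if each member $(g,b)$ for which $(g,r^{-1}b)$ is Zoll for all $r\in R$ is homogeneous or has $b\equiv0$. The problem of deciding which sets enforce rigidity is raised in that paper. Being isochronous amounts to being Zoll to first order in the speed, and this leads to the following statement.

\begin{cor}\label{c:speeds}
Admissible magnetic systems are Zoll-rigid at every set which contains a non-isolated point. In particular, they are Zoll-rigid at every uncountable set.
\end{cor}

Unlike in \cite{AL20,AB22}, the speeds need not approach zero, infinity or the Ma\~n\'e critical speed. Any interval will do, however short and wherever it lies. Infinite sets of isolated speeds do occur, as the inhomogeneous systems on flat tori in \cite{AB22} show. The corollary complements the theorems of \cite{AL20,AB22} and does not contain them, since there the limit speed does not belong to $R$.

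\subsection{Application II: conjugacies and invisible obstacles}
\mbox{}\medskip

A homogeneous system with $b\neq0$ has an Anosov flow if $b^2+K<0$ and a horocycle flow if $b^2+K=0$. Rigidity under conjugacy has been studied in the first regime in \cite{Gro99,ADMT24} and in the second one in \cite{Pat06}. Our theorems address the remaining regime.

\begin{cor}\label{c:conj}
Let $(g,b)$ be admissible with $b\not\equiv0$. Suppose that $\Phi_{(g,b)}$ is conjugate, by a time-preserving homeomorphism, to the flow of a homogeneous system $(g_\con,b_\con)$ with $b_\con^2+K_\con>0$. Then $(g,b)$ is homogeneous and $b^2+K=b_\con^2+K_\con$.
\end{cor}

Next, suppose that two systems on $M$ coincide outside a closed set $D$, and write $\mathcal U:=S(M\setminus D)$. We say that they have \textit{the same lens data} if their flows satisfy $\Phi_1^t(\xi)=\Phi_2^t(\xi)$ for all $\xi\in\mathcal U$ and $t\in\R$ for which one of the two sides lies in $\mathcal U$. In this case an observer outside $D$ cannot tell them apart.

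\begin{cor}\label{c:lens}
Let $(g_\con,b_\con)$ be homogeneous with $b_\con\neq0$ and $b_\con^2+K_\con>0$, and let $D\subset M$ be a closed set containing none of its trajectories. An admissible system which coincides with $(g_\con,b_\con)$ outside $D$ and has the same lens data is homogeneous.
\end{cor}

Herreros \cite{Her12} proved a result of this kind for magnetically simple domains, without using the travel times. In Corollary \ref{c:lens} the set $D$ may have any topology, need not be convex and may contain conjugate points.

\subsection*{Structure of the paper}
\mbox{}\medskip

Section \ref{s:prel} fixes the notation and proves two identities for first integrals. Theorem \ref{t:genus} and Corollary \ref{c:length} are proved in Section \ref{s:genus}. Section \ref{s:sphere}, which is independent of Section \ref{s:genus}, contains the proof of Theorem \ref{t:sphere}. The applications are derived in Section \ref{s:appl}.

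\section{Preliminaries on Zoll flows}\label{s:prel}

Let $\pi:SM\to M$ be the projection and let $v^\perp$ be the rotation of $v$ by $\pi/2$. On $SM$ we have the one-forms
\[
\lambda_{(q,v)}=g(\diff\pi[\,\cdot\,],v),\qquad \beta_{(q,v)}=g(\diff\pi[\,\cdot\,],v^\perp)
\]
and the Levi-Civita connection form $\psi$. The dual frame $X_0,X_\perp,V$ consists of the geodesic vector field, the horizontal lift of $v^\perp$ and the generator of the fiberwise rotations. We shall use the structure equations
\begin{gather*}
\diff\lambda=\psi\wedge\beta,\qquad \diff\psi=-\pi^*(K\mu),\qquad \lambda\wedge\beta=\pi^*\mu,\\
[V,X_0]=X_\perp,\qquad [V,X_\perp]=-X_0 .
\end{gather*}
The flow $\Phi_{(g,b)}$ is generated by $X:=X_0+bV$. This vector field spans the kernel of the closed two-form
\[
\omega:=\diff\lambda-\pi^*(b\mu)=(\psi-b\lambda)\wedge\beta .
\]
We orient $SM$ by the volume form $\Omega:=\lambda\wedge\omega=\lambda\wedge\psi\wedge\beta$, which is preserved by $X_0$ and $V$. For a function $\varphi$ and a two-form $\eta$ on $M$ we then have
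\begin{equation}\label{e:fiberM}
\int_{SM}\varphi\,\Omega=2\pi\int_M\varphi\mu,\qquad \int_{SM}\psi\wedge\pi^*\eta=-2\pi\int_M\eta .
\end{equation}

Suppose now that $(g,b)$ is Zoll, and let $\nu:SM\to P$ be the circle bundle over the space of orbits. There is an area form $\omega_P$ on the closed surface $P$ with $\omega=\nu^*\omega_P$, and we orient $P$ by it. For $p\in P$ we write $\gamma_p$ for the corresponding prime trajectory, $\ell(p)$ for its length and $\oint_p$ for the integral over the orbit $\nu^{-1}(p)$. For a one-form $\alpha$ on $SM$ and a two-form $\rho$ on $P$, integration along the orbits gives
\begin{equation}\label{e:fiberP}
\int_{SM}\alpha\wedge\nu^*\rho=\int_P\Big(\oint_p\alpha\Big)\rho .
\end{equation}
We identify functions on $P$ with first integrals of $X$.

\begin{lem}\label{l:iso}
A Zoll system is isochronous if and only if
\[
\oint_p b\,Vh\,\diff t=0\qquad\forall\,p\in P,\ \forall\,h\in C^\infty(P).
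\]
\end{lem}
\begin{proof}
Define the vector field $Y_h$ on $P$ by $\omega_P(Y_h,\cdot\,)=\diff h$, and lift it to a vector field $Y$ on $SM$. Then $Vh=\omega(Y,V)=-\beta(Y)$. The flow of $Y$ maps orbits to orbits. It therefore yields a variation of $\gamma_p$ through closed trajectories, with normal component $\beta(Y)$. By \eqref{e:geo} and the first variation formula for the length,
\[
\diff_p\ell(Y_h)=-\oint_pb\,\beta(Y)\,\diff t=\oint_pb\,Vh\,\diff t .
\]
Every vector in $T_pP$ is the value of some $Y_h$, so the lemma follows.
\end{proof}

The second identity holds for all magnetic systems. For a function $h$ on $SM$ we set $\check h(q,v):=h(q,-v)$.

\begin{lem}\label{l:flip}
If $f,h:SM\to\C$ are smooth first integrals of $X$, then
\[
\int_{SM}b\,\check h\,Vf\;\Omega=0 .
\]
\end{lem}
\begin{proof}
The map $(q,v)\mapsto(q,-v)$ reverses $X_0$ and preserves $bV$. Hence $X_0\check h=bV\check h$, while $X_0f=-bVf$. Since $Vb=0$, two integrations by parts give
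\[
\int b\,\check h\,Vf\;\Omega=-\int\check h\,X_0f\;\Omega=\int (X_0\check h)f\;\Omega=\int b\,(V\check h)f\;\Omega=-\int b\,\check h\,Vf\;\Omega.\qedhere
\]
\end{proof}

\section{Rigidity in positive genus}\label{s:genus}

In this section $(g,b)$ is a Zoll system on a surface of positive genus. Isochrony will be assumed only at the end.

\begin{lem}\label{l:centre}
There are a smooth map $z:P\to M$ and a smooth homotopy $F:[0,1]\times SM\to M$ with $F_0=z\circ\nu$ and $F_1=\pi$.
\end{lem}
\begin{proof}
We first show that the trajectories are contractible. An orbit of a circle action is central in $\pi_1(SM)$, and $\pi_*:\pi_1(SM)\to\pi_1(M)$ is onto. Thus $\gamma_p$ is central in $\pi_1(M)$, and hence trivial if the genus is at least two. On the torus, let $\alpha$ be a closed one-form. The number $\int_{\gamma_p}\alpha$ does not depend on $p$. By \eqref{e:fiberP}, its integral against $\omega_P$ equals $\int_{SM}\alpha(v)\,\Omega$, which vanishes because $\alpha(v)$ is odd in $v$. So $\gamma_p$ is null-homologous, and therefore contractible.

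The homomorphism $\nu_*:\pi_1(SM)\to\pi_1(P)$ is onto, and its kernel is generated by an orbit. Consequently $\pi_*$ factors through $\nu_*$. Since $M$ is aspherical, the resulting homomorphism $\pi_1(P)\to\pi_1(M)$ is induced by a map $z$, and $z\circ\nu$ is homotopic to $\pi$.
\end{proof}

For a two-form $\eta$ on $M$, let $\tau^\eta_s$ be the restriction of $\iota_{\partial_s}F^*\eta$ to $\{s\}\times SM$, and set
\[
T^\eta_s:=\int_0^s\tau^\eta_{s'}\,\diff s',\qquad T^\eta:=T^\eta_1 .
\]
These are one-forms on $SM$, and $\diff T_s^\eta=F_s^*\eta-F_0^*\eta$. In particular,
\begin{equation}\label{e:dT}
\diff T^\eta=\pi^*\eta-\nu^*z^*\eta .
\end{equation}
The map $F$ sends $[0,1]\times\nu^{-1}(p)$ to a disc with boundary $\gamma_p$. Therefore
\[
A_\eta(p):=\oint_pT^\eta
\]
is the signed $\eta$-area enclosed by a lift of $\gamma_p$ to the universal cover.

\begin{lem}\label{l:sym}
For all two-forms $\eta,\eta'$ on $M$ we have
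\[
\int_{SM}T^\eta\wedge\pi^*\eta'=-\int_{SM}T^{\eta'}\wedge\nu^*z^*\eta .
\]
\end{lem}
\begin{proof}
As $M$ is a surface, $F^*\eta\wedge F^*\eta'=0$. Contracting with $\partial_s$ gives $\tau_s^\eta\wedge F_s^*\eta'=-\tau_s^{\eta'}\wedge F_s^*\eta$. Together with Stokes' theorem this yields
\begin{align*}
\frac{\diff}{\diff s}\int T_s^\eta\wedge F_s^*\eta'&=\int\tau_s^\eta\wedge F_s^*\eta'+\int T_s^\eta\wedge\diff\tau_s^{\eta'}\\
&=\int\tau_s^{\eta'}\wedge\big(\diff T_s^\eta-F_s^*\eta\big)=-\int\tau_s^{\eta'}\wedge F_0^*\eta .
\end{align*}
It remains to integrate over $s\in[0,1]$.
\end{proof}

By \eqref{e:dT}, the differentials of $\lambda-T^{b\mu}$ and of $\psi+T^{K\mu}$ are pulled back from $P$. Hence the integrals of these two forms over an orbit do not depend on the orbit. We denote them by $a$ and $2\pi k$, so that
\begin{equation}\label{e:ak}
\ell(p)-A_{b\mu}(p)=a,\qquad \oint_pb\,\diff t+A_{K\mu}(p)=2\pi k,\qquad\forall\,p\in P .
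\end{equation}
The constant $a$ is the magnetic action. By the Gauss--Bonnet formula, $k$ is the turning number of the lifted trajectories, and in particular an integer. Replacing $b$ by $-b$ reverses all trajectories and changes the sign of $k$. We may thus assume $k\geq0$.

\begin{lem}\label{l:area}
We have $k=1$, and every two-form $\eta$ on $M$ satisfies
\begin{equation}\label{e:meanarea}
\int_PA_\eta\,\omega_P=a\int_M\eta .
\end{equation}
\end{lem}
\begin{proof}
By Stokes' theorem and Lemma \ref{l:sym},
\[
\int\psi\wedge\diff T^\eta=-\int T^\eta\wedge\pi^*(K\mu)=\int T^{K\mu}\wedge\nu^*z^*\eta .
\]
Combining this with \eqref{e:fiberM}, \eqref{e:dT} and \eqref{e:fiberP}, we find
\[
-2\pi\int_M\eta=\int\psi\wedge\pi^*\eta=\int(\psi+T^{K\mu})\wedge\nu^*z^*\eta=2\pi k\deg z\int_M\eta .
\]
So $k\deg z=-1$, which means that $k=1$ and $\deg z=-1$. In the same way, using $\lambda\wedge\pi^*\eta=0$,
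\begin{align*}
\int_PA_\eta\,\omega_P&=\int T^\eta\wedge\diff\lambda-\int T^\eta\wedge\pi^*(b\mu)\\
&=\int\lambda\wedge(\pi^*\eta-\nu^*z^*\eta)+\int T^{b\mu}\wedge\nu^*z^*\eta\\
&=-\int(\lambda-T^{b\mu})\wedge\nu^*z^*\eta=-a\deg z\int_M\eta.\qedhere
\end{align*}
\end{proof}

By the uniformization theorem, $g=e^{2u}g_0$, where $g_0$ has constant curvature and total area $|M|$. Its curvature is the number $K_0\leq0$ from \eqref{e:means}. Let $\mu_0=e^{-2u}\mu$ be its area form and put $A:=A_{\mu_0}$. We set $m:=\int_P\omega_P>0$ and write $\langle h\rangle:=m^{-1}\int_Ph\,\omega_P$ for the mean of a function on $P$. By \eqref{e:fiberM} and \eqref{e:fiberP}, every function $\varphi$ on $M$ satisfies
\begin{equation}\label{e:santalo}
\Big\langle\oint_p\varphi\,\diff t\Big\rangle=\frac{2\pi}{m}\int_M\varphi\mu .
\end{equation}

\begin{lem}\label{l:equality}
The mean length and the mean enclosed area satisfy
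\[
\langle\ell\rangle^2\,(b_0^2+K_0)=4\pi^2,\qquad \langle\ell\rangle^2=4\pi\langle A\rangle-K_0\langle A\rangle^2 .
\]
\end{lem}
\begin{proof}
Write $B:=\int_Mb\mu$ and $\chi:=\chi(M)$. From \eqref{e:santalo} and \eqref{e:meanarea} we get
\[
\langle\ell\rangle=\frac{2\pi|M|}{m},\qquad \langle A\rangle=\frac{a|M|}{m}.
\]
Integrating the two identities \eqref{e:ak} over $P$ gives
\[
2\pi|M|-aB=am,\qquad B+\chi a=m .
\]
Eliminating $B$, we obtain
\begin{equation}\label{e:poly}
2\pi|M|=2am-\chi a^2 .
\end{equation}
It follows that $B^2+2\pi\chi|M|=(m-\chi a)^2+\chi(2am-\chi a^2)=m^2$, which is the first claim. For the second one, \eqref{e:poly} yields
\[
4\pi\langle A\rangle-K_0\langle A\rangle^2=\frac{2\pi|M|}{m^2}\,\big(2am-\chi a^2\big)=\langle\ell\rangle^2.\qedhere
\]
\end{proof}

\begin{rem}
The relation between $a$, $B$, $|M|$ and $\chi$ found in this proof is the one behind the formula for the action of a Zoll system in \cite{BK22}. What we need in addition is the mean area \eqref{e:meanarea}.
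\end{rem}

Trajectories of a Zoll system need not be simple, even in the universal cover. We therefore use the isoperimetric inequality in the following known form.

\begin{lem}\label{l:isop}
Consider a closed immersed curve in the complete, simply connected surface of constant curvature $K_0\leq0$. If it has length $L$ and encloses the signed area $S$, then
\[
L^2\geq4\pi S-K_0S^2 .
\]
If equality holds, the curve has constant geodesic curvature.
\end{lem}
\begin{proof}
Put $\phi(s):=\sqrt{4\pi s-K_0s^2}$ for $s\geq0$. This function is increasing. It is also subadditive, because $\phi(s)/s$ is decreasing. By approximation, it suffices to prove the inequality for a curve with finitely many transverse double points. Such a curve splits into finitely many simple, piecewise smooth loops, whose lengths $L_j$ and signed areas $S_j$ add up to $L$ and $S$. The classical isoperimetric inequality \cite{Oss78} says that $L_j\geq\phi(|S_j|)$. Hence $L\geq\phi(\sum_j|S_j|)\geq\phi(|S|)$.

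In the case of equality, the curve minimizes $L^2-4\pi S+K_0S^2$. Under a variation with normal component $y$ we have $\delta L=-\int\kappa y$ and $\delta S=-\int y$. Therefore $L\kappa=2\pi-K_0S$ along the curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:genus}]
Assume that $\ell$ is constant. Let $L(p)$ be the $g_0$-length of $\gamma_p$. The $g_0$-speed of $\gamma_p$ is $e^{-u}$, so the Cauchy--Schwarz inequality and Lemma \ref{l:isop} give
\begin{equation}\label{e:chain}
\ell\oint_pe^{-2u}\,\diff t\ \geq\ L(p)^2\ \geq\ 4\pi A(p)-K_0A(p)^2,\qquad\forall\,p\in P .
\end{equation}
Since $\int_Me^{-2u}\mu=|M|$, formula \eqref{e:santalo} shows that the left-hand side has mean $\ell^2$. Since $K_0\leq0$ and $\langle A^2\rangle\geq\langle A\rangle^2$, the right-hand side has mean at least
\[
4\pi\langle A\rangle-K_0\langle A\rangle^2=\ell^2,
\]
by Lemma \ref{l:equality}. All terms are continuous in $p$. Hence both inequalities in \eqref{e:chain} are equalities for every $p$.

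The first equality says that $u$ is constant along every trajectory. As every unit vector is tangent to a trajectory, $\diff u=0$, and so $g=g_0$. By Lemma \ref{l:isop} and \eqref{e:geo}, the second equality now says that $b$ is constant along every trajectory. Thus $b$ is constant as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:length}]
By Lemma \ref{l:equality}, we have $b_0^2+K_0>0$ and the middle term is $\langle\ell\rangle$. If it equals $\ell_{\min}$ or $\ell_{\max}$, then $\ell$ is constant and Theorem \ref{t:genus} applies.
\end{proof}

\section{Rigidity on the two-sphere}\label{s:sphere}

In this section $(g,b)$ is a Zoll system on $M=S^2$. As in \cite{GK80}, we expand smooth functions $f:SM\to\C$ in fiberwise Fourier series,
\[
f=\sum_{n\in\Z}f_n,\qquad Vf_n=inf_n .
\]
The main step is the following result, which requires neither isochrony nor a sign condition.

\begin{thm}\label{t:integrals}
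Every Zoll system on $S^2$ admits a four-dimensional complex vector space $\mathcal F$ of smooth first integrals with the following properties.
\begin{enumerate}
\item[(i)] If $f\in\mathcal F$, then $f_n=0$ for all $n\leq-2$.
\item[(ii)] If $f\in\mathcal F$ and $f_{-1}$ vanishes over a non-empty open subset of $M$, then $f$ is constant.
\end{enumerate}
\end{thm}

These integrals will be meromorphic functions on a closed complex surface. To build it, we start from the complex structure on the disc bundle introduced in \cite{BP26} and collapse the orbits in the boundary. The collapsing is due to LeBrun and Mason \cite{LM02} in the case of Zoll projective structures, and it is carried out in \cite{BP26} for homogeneous magnetic systems. Since we need it for an arbitrary Zoll system, we give a full proof.

Let $DM:=\{(q,v)\in TM\ |\ |v|\leq1\}$ and let $\Sigma$ be its zero section. We identify $DM\setminus\Sigma$ with $SM\times[0,\infty)$ through $(q,v,s)\mapsto(q,e^{-s}v)$, and define the complex vector fields
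\[
\Xi_1:=V+i\partial_s,\qquad \Xi_2:=\cosh s\,X_0+i\sinh s\,X_\perp+bV .
\]
Observe that $\Xi_2=X$ along the boundary $\{s=0\}$.

\begin{lem}\label{l:twistor}
The interior of $DM$ has a complex structure whose $(0,1)$-bundle is spanned by $\Xi_1$ and $\Xi_2$ outside $\Sigma$. The fibers, with their standard complex structure, are holomorphic discs. The zero section $\Sigma$ is a smooth rational curve with self-intersection number $2$.
\end{lem}
\begin{proof}
The structure equations give $[\Xi_1,\Xi_2]=0$. For $s>0$ the two fields and their conjugates are linearly independent. To examine $\Sigma$, take a complex isothermal coordinate $x$ on $M$, with $g=e^{2u}|\diff x|^2$, and let $\theta$ be the argument of $v$ in this coordinate. Then
\[
X_0=e^{i\theta}E+e^{-i\theta}\bar E,\qquad X_\perp=ie^{i\theta}E-ie^{-i\theta}\bar E,\qquad E:=e^{-u}(\partial_x+iu_x\partial_\theta).
\]
In terms of the fiber coordinate $w:=e^{i\theta-s}$ we get $\Xi_1=-2i\bar w\partial_{\bar w}$ and $\Xi_2=wE+w^{-1}\bar E+b\partial_\theta$. Thus, modulo $\partial_{\bar w}$,
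\[
e^uw\,\Xi_2\equiv\partial_{\bar x}+w^2\partial_x+\big(u_{\bar x}w+ibe^uw^2-u_xw^3\big)\partial_w .
\]
The span of $\Xi_1$ and $\Xi_2$ therefore extends smoothly over $\{w=0\}$, where it equals the span of $\partial_{\bar w}$ and $\partial_{\bar x}$. The extension is involutive by continuity, so it defines a complex structure by the Newlander--Nirenberg theorem. The fibers and $\Sigma$ are complex curves. Along $\Sigma$ the complex orientation is that of the coordinates $(x,w)$, so $\Sigma\cdot\Sigma$ is the Euler number of $TS^2$.
\end{proof}

Let $SP\to P$ be the circle bundle of oriented tangent directions of $P$.

\begin{lem}\label{l:directions}
The map $SM\to SP$, $\xi\mapsto\R_+\cdot\diff\nu[V_\xi]$, is a diffeomorphism.
\end{lem}
\begin{proof}
Let $h:U\to\R^2$ be a chart of $P$, regarded as a first integral on $\nu^{-1}(U)$. Since $X,X_\perp,V$ form a frame, the vectors $Vh$ and $X_\perp h$ in $\R^2$ are everywhere linearly independent. Moreover,
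\begin{equation}\label{e:XVh}
X(Vh)=[X,V]h=-X_\perp h .
\end{equation}
So the direction of $Vh$ turns with non-zero speed along each orbit, and our map is a covering. The group $\pi_1(P)$ is a quotient of $\pi_1(SM)=\Z/2$ and $P$ is orientable. Hence $P$ is a sphere and $\pi_1(SP)=\Z/2$. The covering therefore has one sheet.
\end{proof}

Let $Z$ be the compact Hausdorff space obtained from $DM$ by collapsing each orbit in $\partial DM=SM$ to a point. It is the disjoint union of $P$ and the interior of $DM$.

\begin{lem}\label{l:blowdown}
The complex structure of $Z\setminus P$ extends to $Z$, in such a way that $Z$ is a closed complex surface and the quotient map $DM\to Z$ is smooth.
\end{lem}
\begin{proof}
We call a smooth function \textit{flat} if it vanishes to infinite order along $\{s=0\}$. Let $h:U\to\R^2$ be a chart around a given point of $P$. By Borel's lemma, there is a smooth map $H=(H_1,H_2):\nu^{-1}(U)\times[0,\infty)\to\C^2$ whose Taylor series in $s$ is
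\[
\sum_{j\geq0}\frac{(is)^j}{j!}V^jh .
\]
Then $\Xi_1H$ is flat. The map $G:=\Xi_2H$ vanishes for $s=0$, because $Xh=0$. Furthermore, $(V+i\partial_s)G=\Xi_2\Xi_1H$ is flat. By induction on the order of the $s$-derivative, $G$ is flat too.

We claim that $H$ induces a topological chart of $Z$. Write $\operatorname{Im}H=sy$, where $y$ is smooth and equals $Vh\neq0$ for $s=0$. Near $\{s=0\}$, consider the map
\[
\widehat H:=\Big(\operatorname{Re}H,\ \frac{y}{|y|},\ s|y|\Big)
\]
with values in $\R^2\times S^1\times[0,\infty)$. By Lemma \ref{l:directions}, it sends $\{s=0\}$ diffeomorphically onto $h(U)\times S^1\times\{0\}$. Its last component has positive $s$-derivative there. After shrinking $U$, we thus find $\epsilon>0$ such that $\widehat H$ is a diffeomorphism from $\nu^{-1}(U)\times[0,\epsilon)$ onto an open set. Now $\widehat H$ is just $H$, written in polar coordinates around $\R^2\subset\C^2$. Therefore $H$ descends to a homeomorphism from an open neighborhood of $U$ in $Z$ onto an open set $\mathcal O\subset\C^2$. It maps $U$ onto $\mathcal O\cap\R^2$ and is a diffeomorphism elsewhere.

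We now express the complex structure in this chart. From $\bar H=H-2isy$, the flatness of $\Xi_jH$ and \eqref{e:XVh}, we get
\[
\Xi_1\bar H=2Vh+O(s),\qquad \Xi_2\bar H=2is\big(X_\perp h+O(s)\big).
\]
After decreasing $\epsilon$, the determinant of the matrix $(\Xi_j\bar H_l)$ is thus $s$ times a nowhere vanishing smooth function. It follows that the matrix
\[
(c_{jl}):=(\Xi_j\bar H_l)^{-1}(\Xi_jH_l)
\]
is smooth up to $s=0$ and flat. In the coordinates $(\zeta_1,\zeta_2)$ of $\C^2$, the $(0,1)$-bundle over $\mathcal O\setminus\R^2$ is spanned by
\[
\partial_{\bar\zeta_j}+c_{j1}\partial_{\zeta_1}+c_{j2}\partial_{\zeta_2},\qquad j=1,2 .
\]
A function which is smooth in polar coordinates and vanishes to infinite order at radius zero is smooth in Cartesian coordinates. So we obtain a smooth almost complex structure on all of $\mathcal O$, which is integrable by continuity. The Newlander--Nirenberg theorem provides holomorphic charts around the points of $U$, and these are smooth functions of $H$.

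The charts so obtained are compatible with the complex structure of $Z\setminus P$. A transition map between two of them is continuous, and holomorphic outside a smooth submanifold of real codimension two. Cut-off functions at distance $\delta$ from such a submanifold have gradients of $L^1$-norm $O(\delta)$ on compact sets. Hence the Cauchy--Riemann equations hold weakly across the submanifold, and the transition map is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:integrals}]
A closed complex surface containing a smooth rational curve of positive self-intersection is rational \cite[Proposition V.4.3]{BHPV04}. In particular, $H^1(Z,\mathcal O_Z)=0$. The normal bundle of $\Sigma\cong\C P^1$ has degree $2$, and so has a three-dimensional space of holomorphic sections. The exact sequence
\[
0\to\mathcal O_Z\to\mathcal O_Z(\Sigma)\to\mathcal O_Z(\Sigma)|_\Sigma\to0
\]
then shows that $H^0(Z,\mathcal O_Z(\Sigma))$ has dimension four. Its elements are the meromorphic functions on $Z$ which are holomorphic outside $\Sigma$ and have at most a simple pole along $\Sigma$.

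Let $f$ be such a function. By Lemma \ref{l:blowdown}, it pulls back to a smooth function on $DM\setminus\Sigma$ which is constant on the orbits in $SM$. On each fiber of $DM$ it is holomorphic apart from at most a simple pole at the origin. Its boundary values therefore determine it, and their Fourier series is its Laurent series. We define $\mathcal F$ to be the space of these boundary values, and (i) follows.

The fibers are transverse to $\Sigma$. Hence $f_{-1}$ vanishes over $q\in M$ exactly when the section of $\mathcal O_Z(\Sigma)$ given by $f$ vanishes at $(q,0)$. If this happens on an open subset of $\Sigma$, it happens on all of $\Sigma$. Then $f$ is holomorphic on $Z$, and thus constant. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sphere}]
Let $(g,b)$ be isochronous. If $b\equiv0$, then $g$ is a Zoll metric by definition. Otherwise, replacing $b$ by $-b$ if necessary, we may assume that $b\geq0$ and that $\{b>0\}$ has a non-empty connected component $N$.

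Let $f\in\mathcal F$. By Lemma \ref{l:iso}, the function $b\,Vf$ has zero integral over each orbit. Since $\bar f$ is constant on the orbits, \eqref{e:fiberP} gives $\int b\,\bar f\,Vf\,\Omega=0$. By Parseval's identity on the fibers, this means that
\[
\sum_{n\geq-1}n\int_{SM}b\,|f_n|^2\,\Omega=0 .
\]
Lemma \ref{l:flip} with $h=\bar f$ gives in the same way
\[
\sum_{n\geq-1}(-1)^nn\int_{SM}b\,|f_n|^2\,\Omega=0 .
\]
When we add the two equations, the odd frequencies cancel, and with them the only negative one. We are left with
\[
\sum_{j\geq1}j\int_{SM}b\,|f_{2j}|^2\,\Omega=0 .
\]
As $b\geq0$, all $f_{2j}$ with $j\geq1$ vanish over $N$.

Over $N$ we thus have $f=f_0+f_{\mathrm{odd}}$, where $f_0$ is a function on $N$ and $f_{\mathrm{odd}}$ is odd in $v$. The odd and the even part of the equation $Xf=0$ read
\begin{equation}\label{e:parts}
\diff f_0(v)+b\,Vf_{\mathrm{odd}}=0,\qquad X_0f_{\mathrm{odd}}=0 .
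\end{equation}
By the first equation, $f_{\mathrm{odd}}$ contains only the frequencies $\pm1$. That is, $f_{\mathrm{odd}}=g(Y_f,v)$ for a complex vector field $Y_f$ on $N$, with $g$ extended complex-linearly. The equations \eqref{e:parts} now become
\[
\iota_{Y_f}(b\mu)=\diff f_0,\qquad g(\nabla_vY_f,v)=0\quad\forall\,v\in SN .
\]
So the real and imaginary parts of $Y_f$ are Killing fields on $N$. They preserve $b\mu$, and hence $b$.

By Theorem \ref{t:integrals}(ii), the linear map $f\mapsto Y_f$ vanishes only on constants. The real vector space of Killing fields on $N$ preserving $b$ therefore has dimension at least three. On a connected surface, the Killing fields vanishing at a given point form a space of dimension at most one. So our Killing fields span every tangent plane of $N$, and $K$ and $b$ are constant on $N$. In particular $b>0$ on the closure of $N$. Thus $N$ is open and closed, and $N=S^2$.
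\end{proof}

\section{Zoll speeds, conjugacies and lens data}\label{s:appl}

For Corollary \ref{c:speeds} we need the following theorem of Ginzburg \cite{Gin87}. Let $\omega$ be a closed two-form on a closed three-manifold whose kernel is spanned by the generator of a free circle action. Let $\omega_n$ be closed two-forms which are cohomologous to $\omega$ and converge to it smoothly. Then for large $n$ the form $\omega_n$ has a closed characteristic, and these can be chosen so that their $C^1$-distance from the set of simple orbits of the action tends to zero. Combining this theorem with a connectedness argument, as we do below, follows \cite{AB22}.

\begin{proof}[Proof of Corollary \ref{c:speeds}]
After rescaling $b$, we may assume that $(g,b)$ is Zoll and that $(g,r_n^{-1}b)$ is Zoll for a sequence $r_n\to1$ with $r_n\neq1$. By Theorems \ref{t:genus} and \ref{t:sphere}, it is enough to show that $(g,b)$ is isochronous.

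The flow $\Phi_n$ of $(g,r_n^{-1}b)$ is generated by $X_n=X+(r_n^{-1}-1)bV$. This vector field spans the kernel of $\omega+(r_n-1)\diff\lambda$. Let $\ell_n,\ell:SM\to(0,\infty)$ be the minimal periods of $\Phi_n$ and of $\Phi:=\Phi_{(g,b)}$. They are continuous, since the systems are Zoll.

For $c\in\{\frac12,\frac32\}$, the map $\xi\mapsto\Phi^{c\ell(\xi)}(\xi)$ has no fixed point. By compactness, the same holds with $\Phi_n$ in place of $\Phi$ when $n$ is large. So $\ell_n/\ell$ omits the values $\frac12$ and $\frac32$. By Ginzburg's theorem, it takes a value close to $1$. As $SM$ is connected, $\frac12<\ell_n/\ell<\frac32$ everywhere. Every limit point of $\ell_n(\xi)$ is a period of $\xi$ under $\Phi$, and therefore $\ell_n(\xi)\to\ell(\xi)$.

Let $h\in C^\infty(P)$. Then $X_nh=(r_n^{-1}-1)\,b\,Vh$. Integrating over a closed orbit of $\Phi_n$ and dividing by $r_n^{-1}-1$, we obtain
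\[
\int_0^{\ell_n(\xi)}(b\,Vh)\big(\Phi_n^t(\xi)\big)\,\diff t=0,\qquad\forall\,\xi\in SM .
\]
We let $n\to\infty$ and conclude by Lemma \ref{l:iso}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:conj}]
A time-preserving conjugacy preserves minimal periods. So $(g,b)$ is isochronous with period $2\pi(b_\con^2+K_\con)^{-1/2}$. It is homogeneous by Theorems \ref{t:genus} and \ref{t:sphere}, and comparing the periods gives $b^2+K=b_\con^2+K_\con$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lens}]
Let $\Phi_\con$ be the homogeneous flow, $\ell$ its period and $\Phi$ the flow of the given system $(g,b)$. Every orbit of $\Phi_\con$ meets the open set $\mathcal U=S(M\setminus D)$. By compactness, there is a compact set $C\subset\mathcal U$ meeting all of them.

Let $\xi\in\mathcal U$. Since the lens data agree, $\Phi^t(\xi)=\xi$ if and only if $\Phi^t_\con(\xi)=\xi$. Thus $\xi$ has minimal period $\ell$ under $\Phi$. For the same reason, the $\Phi$-orbit of $\xi$ meets $C$. It follows that
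\[
\bigcup_{t\in\R}\Phi^t(\mathcal U)=\bigcup_{t\in[0,\ell]}\Phi^t(C).
\]
This set is non-empty, open and compact, so it is all of $SM$. Hence $(g,b)$ is isochronous. Outside $D$ we have $b=b_\con\neq0$, and Theorems \ref{t:genus} and \ref{t:sphere} show that $(g,b)$ is homogeneous.
\end{proof}

\end{document}
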